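# Heavy traffic limits of limited processor sharing queues with infinite variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a processor sharing queue that serves at most $K$ jobs at a time, with job sizes whose tail is regularly varying with index $-\alpha$, $1<\alpha<2$. When the load $\rho$ tends to one and $K$ is of order $(1-\rho)^{-1}$, the scaled system size converges to a continuous process, although the limiting workload has jumps. The limit is the unique solution of a pathwise obstacle problem driven by a stable Lévy process. The number of jobs in service converges on a smaller scale. We also prove convergence of the stationary distributions and bound the tail of their limit. For Poisson arrivals, the sharing limit needed to match the mean performance of processor sharing has exact order $(1-\rho)^{-1}\log(1-\rho)^{-1}$.

## 1. Introduction

This paper determines the heavy traffic behavior of the *limited processor sharing* (LPS) queue when job sizes have infinite variance. An LPS server divides its capacity equally among at most $K$ jobs. Any further jobs wait in a first-come-first-served (FCFS) buffer. The case $K=1$ is the FCFS queue, and $K=\infty$ is the *processor sharing* (PS) queue.

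Computer systems share a processor so that short jobs are not held up by long ones, and they cap the sharing because it is costly. A designer therefore needs to know how small $K$ can be before the benefit is lost. The question matters most for highly variable job sizes, and measured file sizes often have power tails with index between 1 and 2 [4].

The existing heavy traffic theory does not cover this case. Zhang, Dai and Zwart [19] took $K$ of order $r=(1-\rho)^{-1}$ and assumed more than four moments. They proved *state-space collapse*: the state of the system is asymptotically a function of the workload. It follows that the system size converges to a piecewise reflected Brownian motion. Their result extends Gromoll's theorem for PS [6] and underlies the steady-state approximations of [20] and the control policies of [7]. The function in question involves the mean of the equilibrium job size distribution, which is infinite when the variance is. For fixed $K$ and $\rho$, Nair, Wierman and Zwart [16] obtained tail asymptotics for LPS with heavy-tailed job sizes.

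Heavy traffic with infinite variance has been studied for PS with Poisson arrivals. Lambert, Simatos and Zwart [15] proposed a limit, and Lambert and Simatos [14] proved convergence of the long busy periods for Pareto job sizes. Xu [18] described the stable local times that appear there by a stochastic Volterra equation; see also the open questions in [21]. This line of work rests on the fact that a time-changed PS queue is a branching process. A finite sharing limit destroys the branching property. To our knowledge, neither a limit theorem nor a candidate limit was available for LPS.

We obtain the limit for every regularly varying job size distribution with $1<\alpha<2$ and for general arrivals. Two scales appear. The number in service is of order $r$, whereas the buffer holds a number of jobs of order $n=r^{1/(\alpha-1)+o(1)}$. The limit depends on the past of the workload, so state-space collapse fails. In steady state, the tail of the limiting system size becomes lighter in steps as $K(1-\rho)$ passes through the integers. No sharing limit of order $r$ achieves the mean performance of PS. For Poisson arrivals, the required order is $r\log r$.

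The main idea is to take as the unknown the cumulative service per job, which we call the *clock*. Residual job sizes are monotone in the increments of the clock, and their sum is the workload, which does not depend on the policy. This gives a maximum principle that replaces both state-space collapse and the branching property.

Several ideas come from earlier work. The clock is the cumulative service process of [6, 19]. Deducing convergence from monotonicity and a comparison principle is in the spirit of Barles and Souganidis [1]. Our treatment of the number in service adapts the truncation method for variational inequalities [13]. The principle that a long delay requires $\lceil K(1-\rho)\rceil$ large jobs is known for fixed $K$ and $\rho$ [5, 16]; our bound is uniform in both.

Section 2 describes the models and states the results. Section 3 proves uniqueness for the limit model, and Section 4 contains the basic estimates for the queue. Sections 5, 6 and 7 treat the system size, the number in service and the steady state, respectively. Standard inequalities are collected in the Appendix.

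### 1.1. Notation

We write $a\wedge b$ and $a\vee b$ for the minimum and maximum, $a^+=a\vee0$, and $\lceil a\rceil$ for the smallest integer not less than $a$. The space $\mathbf D$ of càdlàg functions on $[0,\infty)$ has the Skorohod $J_1$ topology, and $\Rightarrow$ denotes convergence in distribution. We write $Y^r=O_P(a_r)$ if $Y^r/a_r$ is tight. Positive constants $c$ and $C$ may change from line to line. They may depend on the primitive distributions and on fixed parameters, but not on the index $r$.

## 2. Models and main results

### 2.1. The limited processor sharing queue

Jobs $j=1,2,\dots$ arrive at times $0\le U_1\le U_2\le\cdots$ to an initially empty system with a unit-speed server. Their sizes $v_j$ are i.i.d. with distribution $F$ on $(0,\infty)$. We choose the time unit so that $\mathbb Ev=1$, and assume throughout that

$$\bar F=1-F\ \text{ is regularly varying with index }-\alpha,\qquad 1<\alpha<2. \tag{2.1}$$

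Let $X(t)$ be the number of jobs in the system. Of these, $Z(t)=X(t)\wedge K$ are in service and $Q(t)=(X(t)-K)^+$ are in the buffer. The workload is $W(t)$. Job $j$ finds workload $w_j$, waits for a time $d_j$, and enters service at $\tau_j=U_j+d_j$. The clock is

$$S(t)=\int_0^t \frac{1_{\{Z(s)>0\}}}{Z(s)}\,ds .$$

Consider a sequence of such queues indexed by $r\to\infty$, all with the same $F$. The loads and sharing limits satisfy

$$r(1-\rho^r)\to\theta\in\mathbb R,\qquad K^r/r\to\kappa\in(0,\infty). \tag{2.2}$$

Choose a space scale $n=n_r\to\infty$ and a time scale $N$ such that

$$r\,n\bar F(n)\to1,\qquad N=rn. \tag{2.3}$$

Then $n=r^{1/(\alpha-1)+o(1)}$, so $r/n\to0$. For the arrivals we assume that, for every $T$,

$$n^{-1}\max_{j\le TN}|U^r_j-j/\rho^r|\Rightarrow0. \tag{2.4}$$

Since $\sqrt N=o(n)$, this holds for renewal arrivals with finite variance. Some results use the following stronger condition.

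**(R)** $U^r_{j+1}-U^r_j=\xi_j/\rho^r$, where the $\xi_j$ are i.i.d. and positive, with mean one and all moments finite. The sequence $U_1^r$ is tight, and $U_1^r$, $(\xi_j)$ and $(v_j)$ are independent.

### 2.2. The limit model

Let $\{(t_j,x_j)\}$ be a Poisson point process on $(0,\infty)^2$ with intensity $dt\,\alpha x^{-\alpha-1}dx$. Let $L^*$ be the Lévy process with these jumps, no Gaussian part and mean $-\theta t$. Put

$$W^*(t)=L^*(t)-\inf_{s\le t}L^*(s).$$

Since $L^*$ has unbounded variation, $0$ is regular for $(0,\infty)$ [2, Chapter VII]. By time reversal, $W^*(t)>0$ a.s. for each fixed $t>0$. Fubini's theorem and the compensation formula then give, almost surely,

$$\{W^*=0\}\text{ is Lebesgue null},\qquad W^*(t)=0\iff W^*(t-)=0. \tag{2.5}$$

Thus $\{W^*>0\}$ is a union of disjoint open intervals, which we call *excursion intervals*.

**Definition 2.1.** A *solution of the limit model* consists of a continuous function $Q^*\ge0$ that vanishes on $\{W^*=0\}$, and a continuous function $S^*$ on each excursion interval $(g,g')$, such that on $(g,g')$:

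(a) The workload decomposes as

$$W^*(t)=Q^*(t)+\sum_{g<t_j\le t}x_j(t),\qquad x_j(t)=\bigl(x_j-S^*(t)+S^*(t_j)\bigr)^+ .$$

(b) The function $S^*(t)-t/\kappa$ is nondecreasing, and it is constant on every interval on which $Q^*>0$.

For almost every $t$ we define $Z^*(t)=1/(S^*)'(t)\in(0,\kappa]$.

The jumps of $W^*$ are the jobs whose size is of order $n$. Their waiting times are negligible on the time scale $N$, and $x_j(t)$ is the residual size of such a job. The rest of the workload is in the buffer, where work and number of jobs agree because $\mathbb Ev=1$. Condition (b) is the sharing limit.

### 2.3. Main results

**Theorem 2.1.** *Almost surely the limit model has a solution. The process $Q^*$ is unique, and $S^*$ is unique up to an additive constant on each excursion interval. The solution is a Borel function of $L^*$.*

Let $\mathcal Z^r(t)$ be the measure with a unit atom at $n^{-1}$ times the residual size of each job in service at time $Nt$. Let $\mathcal Z^*(t)$ have a unit atom at each positive term $x_j(t)$ in Definition 2.1(a).

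**Theorem 2.2 (System size).** *Assume (2.1)–(2.4). Then, in $\mathbf D^3$,*

$$\frac1n\Bigl(W^r(N\cdot),\,X^r(N\cdot),\,d^r_{\lfloor N\cdot\rfloor+1}\Bigr)\Rightarrow(W^*,Q^*,Q^*).$$

*Jointly with this, $\int\varphi\,d\mathcal Z^r(t)\Rightarrow\int\varphi\,d\mathcal Z^*(t)$ for any finite collection of times $t>0$ and Lipschitz functions $\varphi$ with $\varphi(0)=0$.*

This theorem needs no smoothness of $F$ and no independence between arrivals and job sizes.

**Theorem 2.3 (Number in service).** *Assume (2.1)–(2.3) and (R). For each $T>0$, jointly with the convergence in Theorem 2.2,*

$$Z^r(N\cdot)/r\Rightarrow Z^*\quad\text{in }L^1[0,T].$$

Now let $\theta>0$. Extend $L^*$ to $\mathbb R$ and put $W^*(t)=\sup_{s\le t}(L^*(t)-L^*(s))$. Solving the limit model on each excursion interval gives a stationary process. Denote its value at time zero by $(Q^*_\infty,Z^*_\infty)$. Let $(X^r_\infty,Z^r_\infty)$ have the time-stationary distribution of the $r$th queue, and let $D^r$ be the stationary waiting time of a job.

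**Theorem 2.4 (Steady state).** *Assume (2.1)–(2.3), (R) and $\theta>0$.*

(a) *We have $(X^r_\infty/n,\,Z^r_\infty/r)\Rightarrow(Q^*_\infty,Z^*_\infty)$ and $D^r/n\Rightarrow Q^*_\infty$.*

(b) *For $y\ge1$,*

$$c\,y^{-(\alpha-1)(\lfloor\kappa\theta\rfloor+1)}\le\mathbb P(Q^*_\infty>y)\le C\,y^{-(\alpha-1)\lceil\kappa\theta\rceil}.$$

(c) *If $0<p<(\alpha-1)\lceil\kappa\theta\rceil$, then $\mathbb E(D^r/n)^p\to\mathbb E(Q^*_\infty)^p<\infty$. In particular, $\mathbb EX^r_\infty\sim n\,\mathbb EQ^*_\infty$ when $(\alpha-1)\lceil\kappa\theta\rceil>1$.*

The exponents in (b) agree unless $\kappa\theta$ is an integer. With Poisson arrivals, the mean size of the PS queue is $\rho/(1-\rho)$, which is much smaller than $n$. The last theorem shows how large $K$ must be to recover this value.

**Theorem 2.5 (Choice of the sharing limit).** *Assume (2.1), let the arrivals be Poisson with rate $\rho$, and put $r=(1-\rho)^{-1}$. There are positive constants $c_1$, $C_1$ and $\eta$, depending only on $F$, such that the following hold as $\rho\uparrow1$.*

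(a) *If $K\le c_1r\log r$, then eventually $\mathbb EX_\infty\ge r^{1+\eta}$.*

(b) *If $K\ge C_1r\log r$, then $\mathbb EX_\infty=\rho/(1-\rho)+o(1)$.*

We do not identify the best constants in Theorem 2.5, and we do not claim uniform convergence in Theorem 2.3.

**Remark 2.1.** There is no continuous lifting map from workloads to states. Indeed, $Q^*$ is continuous, while $W^*$ makes jumps of all sizes from all levels. A continuous $\varphi$ with $Q^*=\varphi(W^*)$ would therefore be constant, contrary to Theorem 2.4(b).

**Remark 2.2.** The limit has both a buffering phase and a sharing phase. The first occurs by Theorem 2.4(b). For the second, take $\theta\ge0$, Poisson arrivals and Pareto job sizes, which does not change the limit. An LPS busy period is a PS busy period until it reaches level $K$. By [14], long PS busy periods converge to continuous excursions starting from zero. Hence $Z^*<\kappa$ and $Q^*=0$ on a set of positive length.

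### 2.4. Outline of proof

We index the queue by jobs rather than by time. This gives an exact discrete form of Definition 2.1 (Lemma 4.1). Small jobs in service carry little work, uniformly over the time horizon (Lemma 4.2). It follows that the clock is precompact and that its limit points solve the limit model. The maximum principle of Section 3 identifies the limit.

Theorem 2.3 concerns the derivative of the clock. It requires an energy estimate, in which the buffer term has a favorable sign. Theorems 2.4 and 2.5 rest on a tail bound that is uniform in $K$ and $\rho$ (Proposition 7.1).

## 3. Uniqueness for the limit model

Fix a path satisfying (2.5). In this section we omit the asterisks.

**Proposition 3.1.** *If $(Q,S)$ and $(\tilde Q,\tilde S)$ are two solutions, then $Q=\tilde Q$, and $S-\tilde S$ is constant on each excursion interval.*

*Proof.* Work on an excursion interval $(g,g')$. Put $D=S-\tilde S$, and write $x_j(t)$ and $\tilde x_j(t)$ for the two families of residuals. Fix $s\in(g,g')$ and let $\delta(s)=\sup\{x_j:g<t_j\le s\}$. We claim that

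$$D(t)\ge D(s)-\delta(s)\qquad\text{for } t\in[s,g'). \tag{3.1}$$

Suppose not. Choose a level below $D(s)-\delta(s)$ that $D$ attains after $s$, and let $t$ be the first time it does so. Then $D(t)<D(t')$ for all $t'\in[s,t)$.

First, $\tilde Q(t)=0$. Otherwise $\tilde S$ would have slope exactly $1/\kappa$ near $t$, and $D$ would be nondecreasing there.

Second, since $S$ is increasing,

$$\tilde S(t)-\tilde S(s)\ge D(s)-D(t)>\delta(s).$$

Hence $\tilde x_j(t)=0$ whenever $t_j\le s$.

Third, if $s<t_j<t$, then $S(t)-S(t_j)<\tilde S(t)-\tilde S(t_j)$. Thus for every $t_j\in(g,t)$ we have $x_j(t)\ge\tilde x_j(t)$, with strict inequality whenever $\tilde x_j(t)>0$.

Subtract the possible jump at $t$ from Definition 2.1(a). This gives

$$\sum_{g<t_j<t}\tilde x_j(t)=W(t-)=Q(t)+\sum_{g<t_j<t}x_j(t).$$

Since $W(t-)>0$, some term on the left is positive. The right side is then strictly larger than the left. This contradiction proves (3.1).

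By symmetry, the oscillation of $D$ on $[s,g')$ is at most $2\delta(s)$. Since $W$ is càdlàg, $\delta(s)\to0$ as $s\downarrow g$. So $D$ is constant, and Definition 2.1(a) gives $Q=\tilde Q$. ∎

## 4. Dynamic equations and preliminary estimates

This section concerns a single queue with arbitrary arrival times. It applies both to the initially empty queue and to the stationary queue with jobs indexed by $\mathbb Z$.

### 4.1. Dynamic equations

Put $\sigma_j=S(\tau_j)$. Job $j$ is in service while the clock is in $[\sigma_j,\sigma_j+v_j)$, and at most $K$ of these intervals contain any given point. The value $\sigma_j$ is determined by the arrival times and the sizes $v_l$, $l<j$. Define

$$R_i(x)=\sum_{j<i}(v_j-\sigma_i+\sigma_j)^+1_{\{v_j\le x\}}.$$

This is the remaining work of the earlier jobs of size at most $x$ when job $i$ enters service. Let $c_0=\mathbb E(v\wedge1)/4$.

**Lemma 4.1.** *Let $j<i$.*

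(a) *We have $w_i=d_i+R_i(\infty)$.*

(b) *If the server is busy throughout $[\tau_j,\tau_i]$, then $\sigma_i-\sigma_j\ge(\tau_i-\tau_j)/K$. If $d_l>0$ for all $j<l\le i$, then $\sigma_i-\sigma_j=(\tau_i-\tau_j)/K$.*

(c) *If $i-j\ge K/c_0$, then $\mathbb P\bigl(\sigma_i-\sigma_j<c_0(i-j)/K\bigr)\le e^{-c(i-j)}$.*

*Proof.* While job $i$ waits, the server works at unit rate on earlier jobs. This gives (a).

The inequality in (b) follows from $Z\le K$. During $[\tau_{l-1},\tau_l)$ no job enters service, so $Z$ is nonincreasing. If $d_l>0$, then $Z=K$ just before $\tau_l$, and hence throughout this interval. This gives the equality.

At most $K$ of the jobs $j,\dots,i-1$ are unfinished at $\tau_i$. Therefore

$$K(\sigma_i-\sigma_j)\ge\sum_{l=j}^{i-1}(v_l\wedge1)-K.$$

By Hoeffding's inequality, the sum is at least $2c_0(i-j)$ except with probability $e^{-c(i-j)}$. Since $K\le c_0(i-j)$, this proves (c). ∎

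### 4.2. The work carried by small jobs

Set

$$\gamma(h)=(h\vee1)\bar F(h\vee1),\qquad q(H)=K\gamma(H).$$

Under (2.2) and (2.3), $r\gamma(n)\to1$ and $q(n)\to\kappa$.

**Lemma 4.2.** *Fix $A\ge1$, an integer $k\ge1$ and $\delta>0$. For every sufficiently small $\varepsilon>0$ there is an $H_0$, not depending on $K$ or the arrival times, with the following property. Suppose $H\ge H_0$ and $q=q(H)\le A$, and let $I$ be an interval of at most $AKH$ indices. Then, with probability at least $1-\delta q^k$, both of the following hold:*

$$\sigma_i-\sigma_j\ge c_0(i-j)/K\quad\text{for all } i\in I,\ j\le i-\sqrt{KH}, \tag{4.1}$$

$$\max_{i\in I}R_i(\varepsilon H)\le\delta H. \tag{4.2}$$

*Proof.* Since $H\gamma(H)\to\infty$, we have $K/H=q/(H\gamma(H))\to0$ uniformly as $H\to\infty$. Also $q\ge1/H$ for large $H$. By Lemma 4.1(c), the probability that (4.1) fails is at most

$$CKHe^{-c\sqrt{KH}}\le\delta q^k/2$$

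for large $H$.

Put $x_0=\sqrt{H/K}$. Jobs of size at most $x_0$ contribute at most $Kx_0=o(H)$ to any $R_i$. Divide the other jobs of size at most $\varepsilon H$ into classes $(x/2,x]$, where $x=2^{-l}\varepsilon H>x_0$ and $l\ge0$.

Under (4.1), a job $j$ of class $x$ contributes to $R_i$ only if $i-j<Kx/c_0$. There is a fixed family of at most $CH/x$ blocks, each of at most $CKx$ indices, such that each of these index windows lies in one block.

Choose $\alpha-1<\beta'<\beta<1$. By (A.1), the number of class-$x$ jobs in a block has mean at most

$$CKx\bar F(x/2)\le Cq(H/x)^{\beta'}.$$

Let $y=(H/x)^\beta\ge\varepsilon^{-\beta}$. By (A.3), this number exceeds $y$ with probability at most

$$\bigl(Cq(H/x)^{\beta'-\beta}\bigr)^y\le(q/A)^y2^{-y}\le q^k2^{-y},$$

provided $\varepsilon$ is small. The sum of these bounds over all blocks and classes is at most

$$Cq^k\sum_{l\ge0}(2^l/\varepsilon)\,2^{-(2^l/\varepsilon)^\beta}.$$

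This is less than $\delta q^k/2$ for small $\varepsilon$. Outside the exceptional events,

$$\max_{i\in I}R_i(\varepsilon H)\le o(H)+\sum_xx(H/x)^\beta\le o(H)+C\varepsilon^{1-\beta}H .$$

This proves (4.2). ∎

## 5. Convergence of the system size

### 5.1. Reduction to sample paths

Put $i(t)=\lfloor Nt\rfloor+1$ and

$$\hat w^r(t)=w_{i(t)}/n,\qquad \hat d^r(t)=d_{i(t)}/n,\qquad \hat\sigma^r(t)=\sigma_{i(t)}/n.$$

Lindley's recursion gives

$$w_{i+1}=\Lambda_i-\min_{0\le l\le i}\Lambda_l,\qquad \Lambda_i=\sum_{j\le i}v_j-(U_{i+1}-U_1).$$

By (2.2)–(2.4) and the stable functional limit theorem [17, Chapter 4], $\Lambda_{\lfloor N\cdot\rfloor}/n\Rightarrow L^*$. Hence $\hat w^r\Rightarrow W^*$.

Let $\zeta^r(\varepsilon,T)=n^{-1}\max_{i\le TN+1}R_i(\varepsilon n)$. Lemma 4.2 with $H=n$ gives

$$\lim_{\varepsilon\to0}\limsup_{r\to\infty}\mathbb P(\zeta^r(\varepsilon,T)>\delta)=0\qquad\text{for all }\delta,T>0.$$

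Every subsequence has a further subsequence along which the scaled input, the errors in (2.4) and the variables $\zeta^r(1/l,T)\wedge1$, for $l,T\in\mathbb N$, converge jointly in distribution. By the Skorohod representation and transfer theorems [10], we may assume that they converge almost surely, with the whole $r$th queue defined on the common space. The limit of $\zeta^r(1/l,T)\wedge1$ is decreasing in $l$ and tends to zero in probability, hence almost surely.

It therefore suffices to study a fixed sample path on which (2.5) holds, no $x_j$ equals any $1/l$, and for every $T$

$$\hat w^r\to W^*\text{ in }\mathbf D,\qquad \max_{j\le TN}|U_j-j/\rho^r|=o(n),\qquad \lim_{l\to\infty}\limsup_{r\to\infty}\zeta^r(1/l,T)=0. \tag{5.1}$$

Since $d_i\le w_i=O(n)$ for $i\le TN$, we also have

$$\tau_{i(t)}/N\to t\quad\text{locally uniformly}. \tag{5.2}$$

### 5.2. Convergence of the clock

**Proposition 5.1.** *On such a path the limit model has a solution, and $\hat d^r\to Q^*$ locally uniformly. On each excursion interval, after subtraction of a constant depending on $r$, $\hat\sigma^r\to S^*$ locally uniformly.*

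*Proof.* By Proposition 3.1, it is enough to show that every subsequence has a further subsequence converging to some solution.

Fix an excursion interval $(g,g')$, a compact interval $J\subset(g,g')$ and an integer $T>\max J$. There is a $c_J>0$ such that $\hat w^r\ge c_J$ on $J$ for large $r$.

Let $\varepsilon=1/l$ and $\zeta^r=\zeta^r(\varepsilon,T)$. Call job $j$ *large* if $v_j>\varepsilon n$. The jumps of $\hat w^r$ equal $v_j/n+o(1)$ uniformly. Hence the scaled indices and sizes of the large jobs converge to the points $(t_j,x_j)$ with $x_j>\varepsilon$, of which there are finitely many in any bounded time interval.

Define

$$\hat w^r_\varepsilon(t)=\hat w^r(t)-\frac1n\sum_{\text{large }j\le Nt}v_j,\qquad B^r(t)=\frac1n\sum_{\text{large }j\le Nt}v_j\wedge(\sigma_{i(t)}-\sigma_j).$$

The function $B^r$ is the scaled service received by the large jobs. The functions $\hat w^r_\varepsilon$ converge in $\mathbf D$ to

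$$W_\varepsilon(t)=W^*(t)-\sum_{t_j\le t,\ x_j>\varepsilon}x_j,$$

whose jumps are at most $\varepsilon$. Consequently $\limsup_r\sup_J|\hat w^r_\varepsilon-W_\varepsilon|\le\varepsilon$. Moreover, for small $\delta$ and large $r$, the oscillation of $\hat w^r_\varepsilon$ on subintervals of $J$ of length $\delta$ is at most $2\varepsilon$.

Lemma 4.1(a) now reads

$$\hat d^r(t)=\hat w^r_\varepsilon(t)+B^r(t)-R_{i(t)}(\varepsilon n)/n, \tag{5.3}$$

where the subtracted term lies in $[0,\zeta^r]$.

*Step 1: Equicontinuity.* Put $\eta=2\varepsilon+\zeta^r$, and take $\varepsilon$ so small that $3\eta<c_J$ for large $r$. Let $t<t'$ be in $J$ with $t'-t\le\delta$.

Suppose first that $\hat d^r(t')=0$. Subtracting (5.3) at the two times gives

$$\hat d^r(t)+B^r(t')-B^r(t)\le\eta .$$

In particular $\hat d^r(t)\le\eta$. By Lemma 4.1(a), the scaled residual work of the large jobs at $\tau_{i(t)}$ is then at least $c_J-2\eta>\eta$. Therefore

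$$\eta\ge B^r(t')-B^r(t)\ge(c_J-2\eta)\wedge\bigl(\hat\sigma^r(t')-\hat\sigma^r(t)\bigr),$$

and so $\hat\sigma^r(t')-\hat\sigma^r(t)\le\eta$.

In general, apply this bound up to the last job in $[i(t),i(t')]$ that does not wait, if there is one. Apply the equality in Lemma 4.1(b) to the remaining indices. By (5.2),

$$\hat\sigma^r(t')-\hat\sigma^r(t)\le2\varepsilon+\zeta^r+\delta/\kappa+o(1).$$

Thus $\hat\sigma^r$ is asymptotically equicontinuous on $J$. By a diagonal argument, along a subsequence the centered clocks converge locally uniformly on every excursion interval to a continuous function $S^*$.

*Step 2: The workload identity.* Since $\hat w^r(g)\to0$, the large jobs with $t_j<g$ have vanishing scaled residuals after time $g$. No jump occurs at $g$. For the large jobs with $t_j\in(g,g')$, Step 1 applies. Hence, uniformly on $J$,

$$B^r(t)\to\sum_{t_j<g,\ x_j>\varepsilon}x_j+\sum_{g<t_j\le t,\ x_j>\varepsilon}x_j\wedge\bigl(S^*(t)-S^*(t_j)\bigr).$$

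This limit is continuous in $t$. Adding $W_\varepsilon$ to it gives

$$Q_\varepsilon(t)=W^*(t)-\sum_{g<t_j\le t,\ x_j>\varepsilon}x_j(t),$$

so the jumps of $Q_\varepsilon$ are at most $\varepsilon$. By (5.3),

$$\limsup_r\sup_J|\hat d^r-Q_\varepsilon|\le\varepsilon+\limsup_r\zeta^r.$$

Let $\varepsilon\to0$ and use (5.1). Both $\hat d^r$ and $Q_\varepsilon$ converge uniformly on $J$ to the same function $Q^*$. This function is continuous and nonnegative, and it satisfies Definition 2.1(a).

*Step 3: The sharing limit.* For large $r$, the server is busy between the entries of any two jobs $i(t)$ and $i(t')$ with $t,t'\in J$. By Lemma 4.1(b) and (5.2),

$$S^*(t')-S^*(t)\ge(t'-t)/\kappa\qquad\text{for } t<t'.$$

If $Q^*>0$ on $[t,t']$, then for large $r$ all the corresponding jobs wait, and equality holds. This is Definition 2.1(b).

*Step 4: Zeros of the workload.* Set $Q^*=0$ on $\{W^*=0\}$. If $t_r\to t$ and $W^*(t)=0$, then (2.5) gives $0\le\hat d^r(t_r)\le\hat w^r(t_r)\to0$. Together with Step 2, this shows that $\hat d^r(t_r)\to Q^*(t)$ whenever $t_r\to t\ge0$. It follows that $Q^*$ is continuous and that the convergence is locally uniform. ∎

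*Proof of Theorem 2.1.* Existence follows from Proposition 5.1, applied to any sequence satisfying (2.1)–(2.4). Uniqueness is Proposition 3.1.

Record $S^*$ by its increments between rational times in a common excursion interval. Then (2.5) and Definition 2.1 specify a Borel set of triples $(L^*,Q^*,S^*)$, on which the projection to $L^*$ is injective. By the Lusin–Souslin theorem [11, Section 15], the solution is a Borel function of $L^*$. ∎

*Proof of Theorem 2.2.* Proposition 5.1 gives the convergence of the waiting times. The workload at time $s$ differs by $o(n)$ from the workload found by the next arrival. Its convergence therefore follows from (5.1) and a time change.

For $\tau_{i-1}\le s<\tau_i$, the buffer contains exactly the jobs $l\ge i$ with $U_l\le s$. By (5.1), uniformly for $i\le TN$,

$$\rho^rd_{i-1}-o(n)\le Q^r(s)\le\rho^rd_i+o(n).$$

By (5.2) and the continuity of $Q^*$, we get $Q^r(N\cdot)/n\to Q^*$ locally uniformly. The same holds for $X^r$, since $Z^r\le K^r=o(n)$.

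The clock is monotone and $S^r(\tau_i)=\sigma_i$. Hence, on each excursion interval and after centering,

$$S^r(N\cdot)/n\to S^*\quad\text{locally uniformly}. \tag{5.4}$$

A fixed $t>0$ almost surely lies in an excursion interval and is not a jump time. By (5.4), the scaled residuals of the large jobs converge to the $x_j(t)$, and those of earlier excursions vanish. The other jobs in service have total scaled residual at most $\zeta^r+\varepsilon$. Letting $\varepsilon\to0$ proves the assertion about $\mathcal Z^r(t)$. ∎

## 6. The number of jobs in service

Assume (R). Fix $T$, put $m=\lfloor TN\rfloor$, and remove all jobs with index greater than $m$. This changes neither $\sigma_1,\dots,\sigma_m$ nor the evolution before $U_{m+1}$.

In this section, functions are functions of the clock value $u\in\mathbb R$. With $a_j=S(U_j)$, the numbers of jobs in service and in the buffer are

$$z=\sum_{j\le m}1_{[\sigma_j,\sigma_j+v_j)},\qquad b=\sum_{j\le m}1_{[a_j,\sigma_j)}.$$

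We have $0\le z\le K$, and $z=K$ wherever $b>0$. Put $\bar z^r(u)=z(nu)/r$ and

$$\mathrm{osc}^r(\eta)=\sup_{a\in\mathbb R}\int_a^{a+1}\Bigl|\bar z^r(u)-\frac1\eta\int_u^{u+\eta}\bar z^r(s)\,ds\Bigr|\,du .$$

Our objective is the following compactness property.

**Proposition 6.1.** *For every $\varepsilon>0$,*

$$\lim_{\eta\to0}\limsup_{r\to\infty}\mathbb P(\mathrm{osc}^r(\eta)>\varepsilon)=0.$$

### 6.1. An equation for the number in service

Let $f=\bar F1_{[0,\infty)}$, which is a probability density. Write $F*\varphi=\int\varphi(\cdot-x)F(dx)$ and

$$\mathcal A\varphi=(1+1/r)\varphi-f*\varphi.$$

Define the noise terms

$$M=\sum_{j\le m}(1_{[0,v_j)}-f)(\cdot-\sigma_j),\qquad M'=\sum_{j\le m}(1-\xi_j)f(\cdot-a_j).$$

**Lemma 6.1.** *There are functions $y$ and $\Delta$, with $\|y\|_2^2=O_P(N)$ and $\|\Delta\|_1=O_P(n)$, such that*

$$\mathcal Az=M+M'+(y-F*y)-(b-F*b)+\Delta. \tag{6.1}$$

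*Proof.* The distributional derivative of $f$ is $\delta_0-F$. Therefore

$$z=M+\sum_{j\le m}f(\cdot-a_j)-(b-F*b).$$

Let $\iota_j$ be the idle time in $[U_j,U_{j+1}]$. Then $\int_{a_j}^{a_{j+1}}z=\xi_j/\rho-\iota_j$. Define $y(u)=\rho\int_u^{a_{j+1}}z$ for $u\in[a_j,a_{j+1})$ and $j\le m$, and let $y=0$ elsewhere. As measures,

$$\sum_{j\le m}\delta_{a_j}=\sum_{j\le m}(1-\xi_j)\delta_{a_j}+dy+\rho z\,du+\rho\Bigl(\sum_{j\le m}\iota_j\delta_{a_j}-z1_{[a_{m+1},\infty)}du\Bigr).$$

The last bracket has total variation at most $\sum_j\iota_j+w_{m+1}$. This is $O_P(n)$ by the convergence of the input in Section 5.1.

Convolve with $f$ and use $f*dy=y-F*y$. This gives (6.1), where $\Delta$ is the convolution of $f$ with the last term, plus $z/r-(1-\rho)f*z$. Since $\|z\|_1=\sum_{j\le m}v_j=O_P(N)$, we have $\|\Delta\|_1=O_P(n)$.

Finally, $0\le y\le\xi_j$ on $[a_j,a_{j+1})$. This interval has length at most $\xi_j/\rho$, because the clock has speed at most one. Hence $\|y\|_2^2\le\sum_{j\le m}\xi_j^3/\rho=O_P(N)$. ∎

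### 6.2. Noise estimates

Write $\hat\varphi(\omega)=\int e^{-i\omega u}\varphi(u)\,du$. The symbol $\hat{\mathcal A}=1+1/r-\hat f$ has real part

$$\psi(\omega)=\frac1r+\int_0^\infty(1-\cos\omega u)\bar F(u)\,du\ \ge\ \frac1r+c\,\gamma(1/|\omega|). \tag{6.2}$$

For $|\omega|\le1$, the bound follows by integrating over $[0,2\pi/|\omega|]$ only. For $|\omega|\ge1$, the integral is continuous and positive, and it tends to one at infinity.

Define the dual norms

$$\|\varphi\|_{\mathcal A}^2=\langle\mathcal A\varphi,\varphi\rangle=\frac1{2\pi}\int\psi|\hat\varphi|^2,\qquad \|\varphi\|_*^2=\frac1{2\pi}\int\frac{|\hat\varphi|^2}{\psi},$$

where $\langle\cdot,\cdot\rangle$ is the inner product of real $L^2(\mathbb R)$.

The norm $\|M\|_*$ is too large, by a logarithmic factor, to be used directly. We therefore remove the middle frequencies of $M$ and control their effect in the supremum norm.

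**Lemma 6.2.** *For each $\delta\in(0,1)$ there is a random function $Y\in L^2\cap L^\infty$ such that, for all $\varepsilon>0$,*

$$\limsup_{r\to\infty}\mathbb P(\|Y\|_\infty>\varepsilon r)\le C\delta^{(\alpha-1)/8}/\varepsilon, \tag{6.3}$$

*with $C$ independent of $\delta$ and $\varepsilon$. Moreover, $\Xi=M-\mathcal AY+M'+y-F*y$ satisfies $\|\Xi\|_*^2=O_P(N)$.*

*Proof.* For $h\in\{1,2,4,\dots\}$ with $h\le\delta n$, let $I_h=\{\omega:1/h<|\omega|\le2/h\}$. Define $Y_h$ by $\hat Y_h=1_{I_h}\hat M/\hat{\mathcal A}$, and put $Y=\sum_hY_h$.

*The supremum bound.* Let $G(\cdot,x)$ be the real function with Fourier transform

$$1_{I_h}(\omega)\,\frac{1-e^{-i\omega x}}{i\omega\,\hat{\mathcal A}(\omega)}.$$

Then

$$Y_h(u)=\sum_{j\le m}\Bigl(G(u-\sigma_j,v_j)-\int G(u-\sigma_j,x)F(dx)\Bigr).$$

The terms are martingale differences, because $\sigma_j$ is determined by the arrivals and $v_1,\dots,v_{j-1}$.

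By (6.2), the transform of $G(\cdot,x)$ is bounded by $C(x\wedge h)/\gamma(h)$. Put $G_2(s)=\mathbb EG(s,v)^2$. Fourier inversion, Plancherel's identity and (A.2) give $|G|\le C/\gamma(h)$ and $\int G_2\le C/\gamma(h)$. For smooth $\varphi$ we have $\sup_{[l,l+1]}\varphi^2\le2\int_l^{l+1}(\varphi^2+\varphi'^2)$. Hence (A.5) also gives

$$\sum_{l\in\mathbb Z}\sup_{[l,l+1]}G_2\le C/\gamma(h). \tag{6.4}$$

Let $m_1=\lceil2K/c_0\rceil$. Delete from $Y_h$ every term $j>m_1$ for which $\sigma_j-\sigma_{j-m_1}\le1$, and call the result $Y_h^\circ$. The deletion is predictable. By Lemma 4.1(c), no term is deleted, except on an event of probability at most $me^{-cK}\to0$.

At most $m_1$ retained $\sigma_j$ lie in any unit interval. Let $V(u)$ be the sum of $G_2(u-\sigma_j)$ over the retained $j$. It bounds the predictable quadratic variation of $Y_h^\circ(u)$. By (6.4),

$$\sup_uV(u)\le Cr/\gamma(h),\qquad\int V(u)\,du\le CN/\gamma(h).$$

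Take $p=8/(\alpha-1)$. Since $1/\gamma(h)\le Cr$ for $h\le n$, Rosenthal's inequality (A.4) gives

$$\mathbb E|Y_h^\circ(u)|^p\le C\bigl(r/\gamma(h)\bigr)^{p/2-1}\,\mathbb EV(u).$$

Integrating over $u$ yields $\mathbb E\|Y_h^\circ\|_p^p\le Cn(r/\gamma(h))^{p/2}$. By (A.1), $1/\gamma(h)\le Cr(h/n)^{(\alpha-1)/2}$. So (A.5) gives

$$\mathbb E\|Y^\circ_h\|_\infty\le Cr(h/n)^{(\alpha-1)/4-1/p}=Cr(h/n)^{(\alpha-1)/8}.$$

Summing over $h$ and using Markov's inequality proves (6.3).

*The dual norm.* By orthogonality of martingale differences,

$$\mathbb E|\hat M(\omega)|^2\le4m\,\mathbb E(v\wedge|\omega|^{-1})^2 .$$

The transform of $M-\mathcal AY$ is the restriction of $\hat M$ to a subset of $\{|\omega|>2\}\cup\{|\omega|<2/(\delta n)\}$. The high frequencies contribute at most $Cm$ to $\mathbb E\|M-\mathcal AY\|_*^2$. For the low frequencies, substitute $h=1/|\omega|$. By (6.2) and (A.2), they contribute at most

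$$Cm\int_{\delta n/2}^\infty\frac{\gamma(h)}{\gamma(h)+1/r}\,\frac{dh}h\le Cm\Bigl(\log\frac2\delta+r\int_n^\infty\bar F(h)\,dh\Bigr)=O(N).$$

Next, $a_j$ is determined by the job sizes and $U_1,\dots,U_j$. Hence

$$\mathbb E|\hat M'(\omega)|^2=m\operatorname{Var}(\xi)\,|\hat f(\omega)|^2\le Cm(1\wedge\omega^{-2}).$$

Because $\alpha-1<1$, the function $(1\wedge\omega^{-2})/\gamma(1/|\omega|)$ is integrable. Thus $\mathbb E\|M'\|_*^2=O(N)$.

Finally, $|1-\mathbb Ee^{-i\omega v}|^2\le\omega^2\wedge4\le C\psi(\omega)$. So $\|y-F*y\|_*^2\le C\|y\|_2^2=O_P(N)$. ∎

### 6.3. The energy estimate

*Proof of Proposition 6.1.* Fix $\varepsilon\in(0,\kappa/2)$ and $\delta\in(0,1)$, and work on the event $\|Y\|_\infty\le\varepsilon r$. For large $r$, put

$$K'=K-\varepsilon r>0,\qquad \Phi=(z-Y)\wedge K',\qquad b'=(z-Y-K')^+ .$$

Then $\Phi\in L^2$, $|\Phi|\le K$ and $|z-\Phi|\le\varepsilon r$. The function $b'$ is bounded and vanishes where $z=0$, so it is integrable.

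Wherever $b>0$ or $b'>0$, the function $\Phi$ takes its largest possible value $K'$. Convolution with $F$ or $f$ preserves integrals. Therefore

$$\langle b-F*b,\Phi\rangle\ge0,\qquad\langle\mathcal Ab',\Phi\rangle\ge0.$$

Since $z-Y=\Phi+b'$, pairing (6.1) with $\Phi$ gives

$$\|\Phi\|_{\mathcal A}^2\le\langle\mathcal A(z-Y),\Phi\rangle\le\|\Xi\|_*\|\Phi\|_{\mathcal A}+K\|\Delta\|_1 .$$

Consequently

$$\|\Phi\|_{\mathcal A}^2\le\mathcal E:=\|\Xi\|_*^2+2K\|\Delta\|_1=O_P(N).$$

Let $\eta<1$, $\eta n\ge1$ and $0\le h\le\eta n$. By (6.2) and (A.1),

$$\sup_\omega\frac{|1-e^{i\omega h}|^2}{\psi(\omega)}\le\frac C{\gamma(\eta n)}\le Cr\eta^{(\alpha-1)/2}.$$

So $\|\Phi(\cdot+h)-\Phi\|_2^2\le Cr\eta^{(\alpha-1)/2}\mathcal E$. Rescale, and use $|z-\Phi|\le\varepsilon r$ and the Cauchy–Schwarz inequality, to obtain

$$\mathrm{osc}^r(\eta)\le2\varepsilon+C\bigl(\eta^{(\alpha-1)/2}\mathcal E/N\bigr)^{1/2}.$$

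By (6.3),

$$\limsup_{\eta\to0}\limsup_{r\to\infty}\mathbb P(\mathrm{osc}^r(\eta)>3\varepsilon)\le C\delta^{(\alpha-1)/8}/\varepsilon.$$

Now let $\delta\to0$. ∎

*Proof of Theorem 2.3.* Include the variables $\mathrm{osc}^r(1/l)\wedge1$, for $l,T\in\mathbb N$, in the Skorohod representation of Section 5.1. By Proposition 6.1 their limits tend to zero in probability as $l\to\infty$. Hence, almost surely,

$$\liminf_{l\to\infty}\limsup_{r\to\infty}\mathrm{osc}^r(1/l)=0. \tag{6.5}$$

Consider a compact subinterval $J$ of an excursion interval, and take $T>\max J+1$. Let $\bar S^r$ be the centered clock in (5.4), and shift $\bar z^r$ by the same constant.

Near $J$ the server is busy, so $\bar S^r$ has an inverse $\Theta^r$ with derivative $\bar z^r$. By (5.4), $\Theta^r$ converges uniformly near $S^*(J)$ to the inverse $\Theta$ of $S^*$. The function $\Theta$ is Lipschitz; let $z^*=\Theta'$.

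The average of $\bar z^r$ over $[u,u+\eta]$ converges uniformly to $(\Theta(u+\eta)-\Theta(u))/\eta$. This quotient converges to $z^*$ in $L^1$ as $\eta\to0$. Thus (6.5) gives $\bar z^r\to z^*$ in $L^1$ on a neighborhood of $S^*(J)$.

We now return to real time. We have $Z^r(Nt)/r=\bar z^r(\bar S^r(t))$, and $Z^*(t)=z^*(S^*(t))$ almost everywhere. The images of Lebesgue measure under $\bar S^r$ and $S^*$ have the bounded densities $\bar z^r$ and $z^*$. For any continuous $\varphi$, it follows that

$$\int_J|Z^r(Nt)/r-Z^*(t)|\,dt\le C\|\bar z^r-\varphi\|_1+\int_J|\varphi(\bar S^r)-\varphi(S^*)|\,dt+C\|\varphi-z^*\|_1,$$

where the norms are taken on that neighborhood. Let $r\to\infty$, and then let $\varphi$ approximate $z^*$. This gives convergence in $L^1(J)$.

The functions $Z^r(N\cdot)/r$ are uniformly bounded, and the excursion intervals cover almost all of the time axis. Convergence in $L^1$ on every bounded interval follows. ∎

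## 7. Steady state

Assume renewal arrivals as in (R), with $\rho<1$. The stationary workload vanishes at arbitrarily remote past times, and this defines the stationary LPS queue. In the job-stationary version, jobs are indexed by $\mathbb Z$ and $d_0$ has the stationary waiting time distribution.

### 7.1. A uniform tail bound

**Proposition 7.1.** *Fix an integer $k\ge1$ and $\lambda\in(0,1/2]$. There is a constant $C$, depending only on $k$, $\lambda$, $F$ and the law of $\xi$, such that*

$$\mathbb P(d_0>H)\le C\bigl(K\gamma(H)\bigr)^k$$

*whenever $H\ge1$, $1/2\le\rho<1$ and $K(1-\rho)\ge k-1+\lambda$.*

*Proof.* On $\{d_0>0\}$, let $-m$ be the last earlier job that did not wait. Put $h=\sigma_0-\sigma_{-m}$ and $\ell=U_0-U_{-m}$. By Lemma 4.1(b), the work done during $[\tau_{-m},\tau_0]$ is

$$Kh=\ell+d_0. \tag{7.1}$$

By (A.1), $\sum_{l\ge0}q(2^lH)^k\le Cq(H)^k$. It is therefore enough to show that

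$$\mathbb P(d_0>0,\ H<h\vee d_0\le2H)\le Cq^k,\qquad q=q(H). \tag{7.2}$$

We may assume that $q\le1$ and that $H$ is large, since otherwise (7.2) holds with a suitable $C$. Put $\delta=\lambda/4$. Choose $\varepsilon\le\delta/k$ as in Lemma 4.2 with $A=4$. Each of the following four properties fails with probability at most $Cq^k$.

1. *Bounds (4.1) and (4.2) hold for the indices $-3KH\le i\le0$.* This is Lemma 4.2.

2. *$|U_0-U_{-l}-l/\rho|\le\delta H$ for all $l\le3KH$.* By Doob's inequality and (A.4) with $p=2k$, the failure probability is at most $C(K/H)^k\le Cq^k$.

3. *$\sum_{j=-l}^{-1}v_j1_{\{v_j\le\varepsilon H\}}\le l+\delta H$ for all $l\le3KH$.* By (A.2), the total variance is at most $CqH^2$. So (A.3) bounds the failure probability by $(Cq/(\varepsilon\delta))^{\delta/\varepsilon}\le Cq^k$.

4. *Fewer than $k$ indices $j<0$ satisfy both $v_j>\varepsilon H$ and $|j|\le4KH+Kv_j/c_0$.* These are independent events whose probabilities sum to at most $Cq$, by (A.1) and (A.2). Apply (A.3).

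Suppose that all four properties and the event in (7.2) hold. Since $\ell\le2KH$, property 2 gives $m<3KH$ and $m\le\rho\ell+\delta H$.

We bound the work in (7.1) in three parts.

- By (4.1), every job of size greater than $\varepsilon H$ served during $[\tau_{-m},\tau_0)$ is counted in property 4. These jobs receive at most $(k-1)h$ in total.
- The smaller jobs with $j<-m$ receive at most $R_{-m}(\varepsilon H)\le\delta H$.
- The smaller jobs with $-m\le j<0$ receive at most $m+\delta H\le\rho\ell+2\delta H$.

Hence $\ell+d_0\le(k-1)h+\rho\ell+3\delta H$. Substituting $\ell=Kh-d_0$ gives

$$\rho d_0+\bigl(K(1-\rho)-k+1\bigr)h\le3\delta H .$$

The left side is at least $\lambda(h\vee d_0)>4\delta H$. This contradiction proves (7.2). ∎

### 7.2. Interchange of limits

**Lemma 7.1.** *Under the assumptions of Theorem 2.4, the stationary workload is $O_P(n)$, both at arrivals and at a fixed time.*

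*Proof.* The workload at an arrival has the law of $\sup_{m\ge0}(\Gamma_m-m(1/\rho-1))$, where

$$\Gamma_m=\sum_{j\le m}\bigl(v_j-1-(\xi_j-1)/\rho\bigr).$$

Fix $\beta\in(1/\alpha,1)$. For $m\ge N$, truncate the sizes at $x=n(m/N)^\beta$. By (A.1), $m\bar F(x)\le C$. So (A.2) gives

$$\mathbb E|\Gamma_m|\le Cx\Bigl(\sqrt{m\bar F(x)}+m\bar F(x)\Bigr)+C\sqrt m\le Cn(m/N)^\beta .$$

We have $1/\rho-1\ge c/r$. Doob's inequality on dyadic ranges of $m$ now yields

$$\mathbb P(w_0>yn)\le C\sum_{l\ge0}\frac{2^{l\beta}}{y+2^l}\qquad(y\ge1).$$

This tends to zero as $y\to\infty$. The workload at a fixed time is stochastically bounded by $w_0$ plus one independent job size. ∎

*Proof of Theorem 2.4.* (a) Couple the stationary queue with a queue that starts empty at time zero and receives the same later input. They agree from the first time the stationary queue empties. By Lemma 7.1 and $L^*(t)\to-\infty$, the probability that this has not happened by time $Nt$ satisfies $\lim_{t\to\infty}\limsup_r\mathbb P(\cdot)=0$. The same coupling applies to the limit model.

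For bounded Lipschitz $\varphi$, the expectation $\mathbb E\varphi(X^r_\infty/n,Z^r_\infty/r)$ equals the expected time average of $\varphi$ over $[Nt,N(t+1)]$ in the stationary queue. For the initially empty queue, this average converges by Theorems 2.2 and 2.3. Letting $t\to\infty$ proves the first assertion. The second follows in the same way from the job-stationary queue and the convergence of $\hat d^r(t)$.

(b) Apply Proposition 7.1 with $k=\lceil\kappa\theta\rceil$, which is allowed for large $r$. It gives

$$\mathbb P(D^r>ny)\le Cq(ny)^k,\qquad y\ge1. \tag{7.3}$$

Since $q(ny)\to\kappa y^{1-\alpha}$, the upper bound follows from (a).

For the lower bound, consider the stationary limit model and fix $t>0$. We have $W^*(0)\ge W^*(-t)+L^*(0)-L^*(-t)$. Jobs with $t_j\le-t$ have total residual at most $W^*(-t)$ at time zero. Later jobs are served at rate at least $1/\kappa$. Therefore

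$$Q^*(0)\ge L^*(0)-L^*(-t)-\sum_{-t<t_j\le0}\bigl(x_j-|t_j|/\kappa\bigr)^+ . \tag{7.4}$$

Each point with $x_j>t/\kappa$ contributes $|t_j|/\kappa$ to the right side. The remainder of the right side is independent of these points. It has mean $-\theta t+O(t^{2-\alpha})$ and variance $O(t^{3-\alpha})$, so it equals $-\theta t+o(t)$ in probability.

Let $k'=\lfloor\kappa\theta\rfloor+1$. Choose $\eta>0$ with $k'(1-\eta)/\kappa>\theta+2\eta$. The number of points with $x_j>t/\kappa$ and $-t<t_j<-(1-\eta)t$ is Poisson with mean $\eta\kappa^\alpha t^{1-\alpha}$. For large $t$, it is at least $k'$ with probability at least $ct^{-k'(\alpha-1)}$. By (7.4),

$$\mathbb P(Q^*(0)>\eta t)\ge ct^{-k'(\alpha-1)}.$$

This proves the lower bound.

(c) By (7.3) and (A.1), the variables $(D^r/n)^p$ are uniformly integrable. The last assertion follows from Little's law, $\mathbb EQ^r_\infty=\rho^r\,\mathbb ED^r$, and from $Z^r_\infty\le K^r=o(n)$. ∎

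### 7.3. The sharing limit needed to match processor sharing

*Proof of Theorem 2.5.* Define $n$ by (2.3), with $r=(1-\rho)^{-1}$.

(a) Put $K_*=K\vee r$ and $\kappa_*=K_*/r$. We may assume $\kappa_*\le\log r$. Let $m=\lceil4K_*n/c_0\rceil$.

All service given to jobs $-m,\dots,-1$ before $\tau_0$ takes place in $[U_{-m},\tau_0]$. Hence

$$d_0\ge\sum_{j=1}^mv_{-j}\wedge(\sigma_0-\sigma_{-j})-(U_0-U_{-m}).$$

Set $h_j=c_0j/K_*$ for $j\ge K_*/c_0$, and $h_j=0$ otherwise. By Lemma 4.1(c), $\sigma_0-\sigma_{-j}\ge h_j$ for all $j$, except with probability $Ce^{-cr}$. Since $h_j\ge2n$ for $j\ge m/2$, outside this event we have $d_0\ge\Sigma_1+n\Sigma_2$, where

$$\Sigma_1=\sum_{j=1}^mv_{-j}\wedge h_j\wedge n-(U_0-U_{-m}),\qquad\Sigma_2=\#\{m/2\le j\le m:v_{-j}>2n\}.$$

By (A.2) and $r\gamma(n)\to1$,

$$-\mathbb E\Sigma_1\le\frac{K_*}{c_0}\Bigl(1+\int_0^n\mathbb E(v-h)^+dh\Bigr)+m\,\mathbb E(v-n)^++m\Bigl(\frac1\rho-1\Bigr)\le C\kappa_*n.$$

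Similarly, $\operatorname{Var}\Sigma_1\le C\kappa_*n^2$. By Chebyshev's inequality, there is a constant $C_2$ with $\mathbb P(\Sigma_1\ge-C_2\kappa_*n)\ge1/2$.

The variable $\Sigma_2$ is binomial with mean between $c\kappa_*$ and $C\kappa_*$. For $l=\lceil C_2\kappa_*\rceil+2$, the bound $\binom{m'}l\ge(m'/l)^l$ gives $\mathbb P(\Sigma_2\ge l)\ge e^{-C\kappa_*}$.

Both events are increasing in the independent job sizes, and only the first depends on the arrivals. By Harris's inequality they are positively correlated. Thus

$$\mathbb P(d_0>n)\ge\tfrac12e^{-C\kappa_*}-Ce^{-cr}.$$

For large $r$, Little's law gives $\mathbb EX_\infty\ge\rho\,\mathbb Ed_0\ge cne^{-C\kappa_*}$. Since $n=r^{1/(\alpha-1)+o(1)}$ and $1/(\alpha-1)>1$, a sufficiently small $c_1$ proves (a).

(b) Run a stationary PS queue with the same input, and denote its size by $X^{\rm PS}$. Its distribution is $\mathbb P(X^{\rm PS}=j)=(1-\rho)\rho^j$ [12].

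The two queues have the same busy periods. They agree at time zero, except on the event $\mathcal B$ that $X^{\rm PS}$ has exceeded $K$ during the current busy period. Counting arrivals that find exactly $K$ jobs, we see that $X^{\rm PS}$ exceeds $K$ in $[-t,0]$ with probability at most $(1+t)\rho^K$.

Fix $p\in(1,\alpha)$ and let $t\ge1$. If the server is busy throughout $[-t,0]$, then either $W(-t)\ge t/(2r)$, or the work arriving in $[-t,0]$ exceeds its mean by at least $t/(2r)$.

By the Pollaczek–Khinchine formula, $W$ is a geometric sum of variables with density $f$, and the mean number of terms is at most $r$. Since $x^{p-1}$ is subadditive, $\mathbb EW^{p-1}\le Cr$. By (A.4), the centered arriving work has $p$th absolute moment at most $Ct$. Markov's inequality gives

$$\mathbb P(\mathcal B)\le Cr^pt^{1-p}+(1+t)\rho^K. \tag{7.5}$$

Fix an integer $k>2/(\alpha-1)$. For large $r$ we have $K(1-\rho)\ge k$, so Proposition 7.1 yields $\mathbb Ed_0^2\le CK^k$.

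The buffer is FCFS, and a waiting time does not depend on later arrivals. By the distributional form of Little's law [8], $Q_\infty$ is mixed Poisson with parameter $\rho d_0$. Hence both $X_\infty$ and $X^{\rm PS}$ have second moments at most $CK^k$.

Take $t=K^{A}$ with $A=(k+3)/(p-1)$, and choose $C_1>A+k+1$. For large $r$ and all $K\ge C_1r\log r$,

$$\rho^K\le e^{-K/r}\le K^{-A-k-1}.$$

Then (7.5) gives $\mathbb P(\mathcal B)\le CK^{-k-1}$. By the Cauchy–Schwarz inequality,

$$\mathbb E|X_\infty-X^{\rm PS}|\le CK^{k/2}K^{-(k+1)/2}\to0 .$$

This proves (b). ∎

## Appendix: Standard inequalities

**Regular variation** [3, Sections 1.5 and 1.6]. For each $\eta>0$, Potter's bounds give

$$C^{-1}(H/h)^{\alpha-1-\eta}\le\frac{\gamma(h)}{\gamma(H)}\le C(H/h)^{\alpha-1+\eta},\qquad1\le h\le H. \tag{A.1}$$

Karamata's theorem gives

$$\mathbb E[v;\,v>H]\le C\gamma(H),\qquad\mathbb E(v\wedge H)^2\le CH\gamma(H),\qquad H\ge1. \tag{A.2}$$

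**Chernoff and Bennett bounds.** Let $J$ be a sum of independent indicators with mean $\mu$. Let $\Gamma_l$ be the partial sums of finitely many independent centered variables, each at most $a$, with total variance at most $V$. For $y>0$,

$$\mathbb P(J\ge y)\le\Bigl(\frac{e\mu}y\Bigr)^y,\qquad\mathbb P\bigl(\max_l\Gamma_l\ge y\bigr)\le\Bigl(\frac{eV}{ay}\Bigr)^{y/a}. \tag{A.3}$$

**Moment inequalities.** For martingale differences $\eta_j$ and $p\ge2$, Rosenthal's inequality [9, Theorem 2.12] states that

$$\mathbb E\Bigl|\sum_j\eta_j\Bigr|^p\le C_p\,\mathbb E\Bigl(\sum_j\mathbb E[\eta_j^2\mid\mathcal F_{j-1}]\Bigr)^{p/2}+C_p\sum_j\mathbb E|\eta_j|^p. \tag{A.4}$$

For independent centered variables and $1\le p\le2$, the same bound holds without the first term on the right (von Bahr–Esseen).

**Band-limited functions.** If $\varphi\in L^2(\mathbb R)$ and $\hat\varphi$ vanishes outside $[-2/h,2/h]$, then the inequalities of Bernstein and Nikolskii give

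$$\|\varphi'\|_2\le(2/h)\|\varphi\|_2,\qquad\|\varphi\|_\infty\le C_ph^{-1/p}\|\varphi\|_p\quad(p\ge2). \tag{A.5}$$

## References

[1] Barles, G. and Souganidis, P. E. (1991). Convergence of approximation schemes for fully nonlinear second order equations. *Asymptotic Anal.* **4** 271–283.

[2] Bertoin, J. (1996). *Lévy Processes*. Cambridge Univ. Press.

[3] Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). *Regular Variation*. Cambridge Univ. Press.

[4] Crovella, M. E. and Bestavros, A. (1997). Self-similarity in World Wide Web traffic: Evidence and possible causes. *IEEE/ACM Trans. Networking* **5** 835–846.

[5] Foss, S. and Korshunov, D. (2012). On large delays in multi-server queues with heavy tails. *Math. Oper. Res.* **37** 201–218.

[6] Gromoll, H. C. (2004). Diffusion approximation for a processor sharing queue in heavy traffic. *Ann. Appl. Probab.* **14** 555–611.

[7] Gupta, V. and Zhang, J. (2022). Approximations and optimal control for state-dependent limited processor sharing queues. *Stoch. Syst.* **12**.

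[8] Haji, R. and Newell, G. F. (1971). A relation between stationary queue and waiting time distributions. *J. Appl. Probab.* **8** 617–620.

[9] Hall, P. and Heyde, C. C. (1980). *Martingale Limit Theory and Its Application*. Academic Press.

[10] Kallenberg, O. (2002). *Foundations of Modern Probability*, 2nd ed. Springer.

[11] Kechris, A. S. (1995). *Classical Descriptive Set Theory*. Springer.

[12] Kelly, F. P. (1979). *Reversibility and Stochastic Networks*. Wiley.

[13] Kinderlehrer, D. and Stampacchia, G. (1980). *An Introduction to Variational Inequalities and Their Applications*. Academic Press.

[14] Lambert, A. and Simatos, F. (2015). Asymptotic behavior of local times of compound Poisson processes with drift in the infinite variance case. *J. Theoret. Probab.* **28** 41–91.

[15] Lambert, A., Simatos, F. and Zwart, B. (2013). Scaling limits via excursion theory: Interplay between Crump–Mode–Jagers branching processes and processor-sharing queues. *Ann. Appl. Probab.* **23** 2357–2381.

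[16] Nair, J., Wierman, A. and Zwart, B. (2010). Tail-robust scheduling via limited processor sharing. *Performance Evaluation* **67** 978–995.

[17] Whitt, W. (2002). *Stochastic-Process Limits*. Springer.

[18] Xu, W. (2024). Stochastic Volterra equations for the local times of spectrally positive stable processes. *Ann. Appl. Probab.* **34**.

[19] Zhang, J., Dai, J. G. and Zwart, B. (2011). Diffusion limits of limited processor sharing queues. *Ann. Appl. Probab.* **21** 745–799.

[20] Zhang, J. and Zwart, B. (2008). Steady state approximations of limited processor sharing queues in heavy traffic. *Queueing Syst.* **60** 227–248.

[21] Zwart, B. (2022). Conjectures on symmetric queues in heavy traffic. *Queueing Syst.* **100** 369–371.
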